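# The depth conjecture and the Eisenbud–Goto bound for toric rings of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Hibi, Higashitani, Kimura and O'Keefe that the edge ring of a connected non-bipartite graph on at least seven vertices has depth at least seven. We also prove the Eisenbud–Goto regularity conjecture for the toric ideal of every finite simple graph. Both results follow from sharp bounds on the depth and regularity of non-normal edge rings.

## 1. Introduction

Let $K$ be any field and $G=(V,E)$ a finite simple graph with $n$ vertices and $m$ edges. Its *edge ring* is
$$K[G]=K[t_ut_v: uv\in E]=S/I_G,\qquad S=K[x_e:e\in E],\quad \deg x_e=1.$$
If $G$ is connected, then $\dim K[G]$ is $n-1$ for bipartite $G$ and $n$ otherwise.

An *exceptional pair* consists of two vertex-disjoint odd cycles with no edge between them. When one exists, let $\ell=\ell(G)\ge 6$ be the least total length of an exceptional pair. For connected $G$, the ring $K[G]$ is normal if and only if there is no exceptional pair [OH, SVV]. Normal edge rings are Cohen–Macaulay, so both problems below concern the non-normal case.

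### Previous results

**Depth.** Hibi, Higashitani, Kimura and O'Keefe constructed edge rings of dimension $d$ and depth $f$ for all $7\le f\le d$. They conjectured that $\operatorname{depth}K[G]\ge7$ whenever $n\ge 7$ [HHKO, Conjecture 0.1]. As in their discussion, $G$ is understood to be connected and non-bipartite; a tree on seven vertices has dimension six.

Katthän [Ka] bounded the depth of a monoid ring from above in terms of its holes, with equality under extra hypotheses. Hà, Kara and O'Keefe [HKO] gave obstructions to the Cohen–Macaulay property. To our knowledge the conjecture has remained open.

**Regularity.** Eisenbud and Goto [EG] conjectured that a standard graded domain $R$ over an algebraically closed field satisfies
$$\operatorname{reg}R\le \deg R-\operatorname{codim}R .$$
This is false in general [MP] but open for toric rings; see [St2, CH], which prove weaker general bounds. It is known for Cohen–Macaulay rings [EG], curves [GLP], toric rings of codimension two [PS], and several classes of simplicial toric rings [HH1, Ni, GGG].

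For normal edge rings, Herzog and Hibi [HH2] bounded the regularity by the matching number. We know of no earlier bound linear in $n$ that holds for all edge rings.

### New results

**Theorem A.** *If $G$ is connected and has an exceptional pair, then*
$$\operatorname{depth}K[G]\ge \ell+1 .$$
*Equality holds if and only if there is an exceptional pair of total length $\ell$ such that every other vertex has a neighbour on both cycles.*

*Consequently $\operatorname{depth}K[G]\ge\min\{7,\dim K[G]\}$ for every graph, and the conjecture of [HHKO] is true.*

**Theorem B.** *If $G$ is connected and has an exceptional pair, then*
$$\operatorname{reg}K[G]\le n-\ell/2\le n-3 .$$
*The first bound is attained for every even $\ell\ge6$ and every $n>\ell$.*

**Theorem C.** *Every finite simple graph satisfies*
$$\operatorname{reg}K[G]\le\deg K[G]-\operatorname{codim}K[G].$$

### Method

The plan has a parallel in the work of Tatakis and Thoma on complete intersections [TT]. They pass to induced subgraphs, split the graph at its cut vertices, and count the non-bipartite pieces. Two such pieces force a generator supported on two odd cycles and a path.

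We split the graph at the Gallai–Edmonds separator, chosen separately in each multidegree. This filters the normalization of $K[G]$ by tensor products of modules on smaller subgraphs. Every subquotient other than $K[G]$ has at least two non-bipartite pieces, and each such piece contributes at least three to the depth. The two-cycle generator is also the starting point of our degree estimate.

Duplicating vertices in order to apply matching theory is an established technique for powers of edge ideals [MMV, LT, DM]. Stratification by Gallai–Edmonds decompositions was used for graph complexes in [LSW]. Computing depth through the module of holes follows [Ka], and Lemma 4.2 uses the Kempf–Lascoux–Weyman technique [We, Chapter 5].

## 2. Preliminaries

Let $\varepsilon_v$ denote the unit vectors of $\mathbb Z^V$, and identify an edge $uv$ with $\varepsilon_u+\varepsilon_v$. Write $b(T)=\sum_{v\in T}b_v$ and $|b|=b(V)$. Let $N(T)$ be the set of neighbours of $T$. For non-bipartite $G$, let $g(G)$ be the length of a shortest odd cycle.

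Let $Q=Q(G)$ be the monoid generated by the edges, and put
$$\Lambda=\Lambda(G)=\mathbb R_{\ge0}Q\cap\mathbb Z^V .$$
For $X\subseteq\mathbb Z^V$, let $K[X]$ be the vector space with basis $t^b$, $b\in X$. Put $R=K[G]=K[Q]$.

We give $t^b$ degree $|b|/2$, so degrees may be half-integers. Let $\mathfrak m$ be the graded maximal ideal of $S$. For a finitely generated $\mathbb Z^V$-graded $S$-module $L$,
$$\operatorname{depth}L=\inf\{i:H^i_{\mathfrak m}(L)\neq0\},\qquad \operatorname{reg}L=\sup\{i+|b|/2:H^i_{\mathfrak m}(L)_b\ne0\}.$$
Both invariants are additive on tensor products of modules over disjoint sets of variables. Neither changes if we adjoin variables that act as zero.

If $L$ has a finite filtration, then its depth is at least the least depth of a subquotient, and its regularity is at most the largest regularity of a subquotient. For $L'\subseteq L$, the long exact sequence gives
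$$\begin{aligned}\operatorname{depth}L'&\ge\min\{\operatorname{depth}L,\ \operatorname{depth}(L/L')+1\},\\ \operatorname{reg}L'&\le\max\{\operatorname{reg}L,\ \operatorname{reg}(L/L')+1\}.\end{aligned}\tag{1}$$

Unless stated otherwise, $G$ is connected and $n\geq 2$.

The normal monoid ring $K[\Lambda]$ is finite over $R$. By the theorems of Hochster and Danilov–Stanley [BH, §6.3], it is Cohen–Macaulay, and its top local cohomology lies in degrees $-b$ with $b$ in the relative interior of the cone. Such a vector has all $b_v\ge1$, so $|b|\ge n$.

Split $K[\Lambda]=R^{\rm ev}\oplus R^{\rm odd}$ as an $R$-module according to the parity of $|b|$. Then
$$\operatorname{depth}L\ge\dim R,\qquad \operatorname{reg}L\le n/2\qquad\text{for }L=R^{\rm ev},\,R^{\rm odd}.\tag{2}$$

The induction will also involve the set of *critical vectors*
$$\operatorname{Crit}(G)=\{b\in\mathbb N^V: b-\varepsilon_v\in Q\text{ for all }v\in V\}.$$
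This set is closed under adding edges. Its elements have positive coordinates and odd coordinate sum.

**Lemma 2.1.**

1. *$\operatorname{Crit}(G)\subseteq\Lambda$. Thus $K[\operatorname{Crit}(G)]$ is a submodule of $R^{\rm odd}$.*
2. *If $\operatorname{Crit}(G)\ne\emptyset$, then $G$ is non-bipartite.*
3. *If $G$ is an odd cycle, then $\operatorname{Crit}(G)=\mathbf 1+Q$, where $\mathbf 1$ is the all-ones vector.*

*Proof.* Let $b$ be critical and $uv$ an edge. Then $2b=(b-\varepsilon_u)+(b-\varepsilon_v)+uv\in Q$, which proves part 1.

In a bipartite graph, every element of $Q$ has equal sums on the two sides. This cannot hold for both $b-\varepsilon_u$ and $b-\varepsilon_v$, which proves part 2.

For part 3, write $b=\sum c_ee$ with $c_e\ge0$. Consecutive coefficients have integer sum. Since the cycle is odd, either all $c_e$ lie in $\mathbb Z$ or all lie in $\frac12+\mathbb Z$. As $|b|$ is odd, the second case holds, and $b-\mathbf 1=\sum(c_e-\frac12)e\in Q$. Conversely, $\mathbf 1$ is critical. ∎

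A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching.

**Gallai–Edmonds theorem** [LP, Theorem 3.2.1]. *In a graph $H$, let $D_H$ be the set of vertices missed by some maximum matching. Let $A_H=N(D_H)\setminus D_H$, and let $C_H$ be the set of remaining vertices. The components of $H[D_H]$ are factor-critical. Every maximum matching consists of:*

- *a perfect matching of $H[C_H]$;*
- *in each component of $H[D_H]$, a matching covering all but one vertex;*
- *edges matching all vertices of $A_H$ into distinct components of $H[D_H]$.*

## 3. The filtration

For $b\in\mathbb N^V$, let $G^b$ be the graph with $b_v$ copies of each vertex $v$, two copies being adjacent when their originals are. Then $b\in Q$ if and only if $G^b$ has a perfect matching.

Let $\delta(b)$ be the number of vertices missed by a maximum matching of $G^b$. Note that $\delta(b)\equiv|b|\pmod 2$. Let $D(b)$ be the set of $v\in V$ having a copy that is missed by some maximum matching. By symmetry, every copy of such a vertex has this property.

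A *stratum* is a nonempty set of the form
$$X_{k,D}=\{b\in\Lambda:\ \delta(b)=k,\ D(b)=D\}.$$
The only stratum with $k=0$ is $Q$. Also $X_{1,V}=\operatorname{Crit}(G)$.

Fix a stratum $X=X_{k,D}$ with $k\ge1$, so that $D\neq\emptyset$. Put
$$A=N(D)\setminus D,\qquad C=V\setminus(A\cup D).$$
Let $J$ be the set of isolated vertices of $G[D]$. Let $D_1,\dots,D_r$ be the vertex sets of its other components, and put $G_j=G[D_j]$.

For $\alpha\in\mathbb N^A$ and $\beta\in\mathbb Z_{\ge1}^J$, define a bipartite graph $\Gamma(\alpha,\beta)$ as follows. Its left nodes are $\alpha_u$ copies of each $u\in A$. Its right nodes are $\beta_i$ copies of each $i\in J$, together with $r$ nodes $D_1,\dots,D_r$. A copy of $u$ is adjacent to the copies of its neighbours in $J$, and to each $D_j$ that contains a neighbour of $u$.

Let $M$ be the set of pairs $(\alpha,\beta)$ such that:

- **(M0)** $|\alpha|-|\beta|=r-k$;
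- **(M1)** for each right node $y$, some matching of $\Gamma(\alpha,\beta)$ covers all left nodes and misses $y$;
- **(M2)** some matching covers all copies of vertices of $J$.

Let $\rho(A')$ be the number of sets $D_j$ that meet $N(A')$. Every vertex of $A$ has a neighbour in $D$. Hall's theorem therefore shows that (M1) and (M2) are equivalent, respectively, to
$$\alpha(A')\le\beta(N(A')\cap J)+\rho(A')-1\qquad(\emptyset\ne A'\subseteq A),\tag{3}$$
$$\beta(J')\le\alpha(N(J'))\qquad(J'\subseteq J).\tag{4}$$
These inequalities show that $M$ is closed under adding edges between $A$ and $J$. Conditions (M0) and (M2) force $k\le r$ whenever $M\neq\emptyset$.

For $(\alpha,\beta)\in M$, enlarge the matching in (M2) to a maximum matching along augmenting paths. Covered nodes stay covered, and by (M1) a maximum matching covers the left side. Hence
$$\text{some matching covers all left nodes and all copies of vertices of }J.\tag{5}$$

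**Proposition 3.1.** *With respect to the partition $V=C\sqcup D_1\sqcup\dots\sqcup D_r\sqcup(A\cup J)$,*
$$X=Q(G[C])\times\operatorname{Crit}(G_1)\times\dots\times\operatorname{Crit}(G_r)\times M .$$
*In particular $r\ge k$, and every $G_j$ is non-bipartite.*

*Proof.* Write $\alpha=b|_A$ and $\beta=b|_J$.

Let $b\in X$. The Gallai–Edmonds sets of $H=G^b$ consist of the copies of $D$, $A$ and $C$. The components of $H[D_H]$ are the single copies of vertices of $J$ and the $r$ graphs induced on the copies of the sets $D_j$. They correspond to the right nodes of $\Gamma(\alpha,\beta)$.

The theorem gives $b|_C\in Q(G[C])$, $b|_{D_j}\in\operatorname{Crit}(G_j)$ and $k=|\beta|+r-|\alpha|$. A maximum matching that misses a vertex of a component matches no copy of $A$ into that component. This gives (M1). For $J'\subseteq J$, the inequality $b(J')\le b(N(J'))$ holds for every edge, hence on $\Lambda$. This gives (4).

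Conversely, let $b$ lie in the product. The $|\alpha|+k$ right nodes correspond to factor-critical components of the graph obtained from $G^b$ by deleting the $|\alpha|$ copies of $A$. These components have odd order. So every matching of $G^b$ misses at least $k$ copies of vertices of $D$.

Let $x$ be a copy of a vertex of $D$. By (M1), we can match the copies of $A$ into distinct components, none of which contains $x$. Complete this using factor-criticality and a perfect matching on the copies of $C$. We obtain a matching that misses exactly $k$ vertices, including $x$. Thus $\delta(b)=k$ and $D(b)\supseteq D$. By the preceding paragraph, a maximum matching misses only copies of vertices of $D$. So $D(b)=D$.

Finally, the matching in (5) expresses $b$ as an element of $Q$ plus the vectors $b|_{D_j}$ for the unmatched nodes $D_j$. By Lemma 2.1(1), $b\in\Lambda$.

The last assertion follows because all factors are nonempty, using Lemma 2.1(2). ∎

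Since $k\le r\le n$, there are finitely many strata. Order them by increasing $k$ and, for equal $k$, by decreasing $|D|$. Break remaining ties arbitrarily.

**Proposition 3.2.** *The union of any initial segment of strata spans an $S$-submodule of $K[\Lambda]$. The subquotient belonging to a stratum $X$ with $k\ge1$ is*
$$K[X]\cong K[G[C]]\otimes\bigotimes_{j=1}^rK[\operatorname{Crit}(G_j)]\otimes K[M].\tag{6}$$
*The edges within $C$, within each $D_j$, and between $A$ and $J$ act on the corresponding factors. All other edges act as zero.*

*Proof.* For an edge $e$, the graph $G^{b+e}$ is obtained from $G^b$ by adding two adjacent vertices. Every matching extends by the edge between them. Hence $\delta(b+e)\le\delta(b)$, and equality implies $D(b+e)\supseteq D(b)$. So $b+e$ lies in the stratum of $b$ or in an earlier one.

In the subquotient, $x_et^b$ equals $t^{b+e}$ if $b+e\in X$, and is zero otherwise. The listed edges preserve $X$ by Proposition 3.1. Every other edge meets $A$ and avoids $J$. Adding it increases $|\alpha|-|\beta|$ and so violates (M0). ∎

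The strata with even $k$ give a filtration of $R^{\rm ev}$ starting with $R$. The strata with odd $k$ give a filtration of $R^{\rm odd}$ starting with $K[\operatorname{Crit}(G)]$.

## 4. The regularity of $K[M]$

This section is needed only for Theorems B and C. We keep the notation of Section 3.

**Lemma 4.1.** *If $(\alpha,\beta)\in M$ and $\beta_i\ge2$, then $(\alpha-\varepsilon_u,\beta-\varepsilon_i)\in M$ for some neighbour $u$ of $i$.*

*Proof.* Take a matching $\mu$ as in (5). Form a digraph on the right nodes, with an arc $y\to y'$ when $y$ is adjacent to the $\mu$-partner of $y'$.

A right node is missed by some matching covering the left side if and only if it is reachable from a node missed by $\mu$. For one direction, switch $\mu$ along a path. For the other, take the symmetric difference of the two matchings. Thus (M1) says that every right node is reachable.

Let $y_1$ be a copy of $i$ at least distance from the missed nodes, and let $y_2$ be another copy of $i$. Delete $y_2$ and its partner, which is a copy of some $u\in N(i)$.

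A shortest path to $y_1$ avoids $y_2$, and $y_1$ and $y_2$ have the same out-neighbours. So any path through $y_2$ to another node can be rerouted through $y_1$. Every remaining right node is therefore still reachable, and (M1) holds for the smaller pair. The remainder of $\mu$ gives (M2), and (M0) is unchanged. ∎

**Lemma 4.2.** *If $A\neq\emptyset$, then*
$$\operatorname{reg}K[M]\le |A|+|J|-1+\frac{r-k}{2}.$$

*Proof.* Put $\sigma=|J|+(r-k)/2$. If $J=\emptyset$, then $K[M]$ is concentrated in degree $\sigma$ and the bound holds. So assume $J\neq\emptyset$.

For $d\in\mathbb N^J$, put $M_d=\{\alpha:(\alpha,\mathbf 1+d)\in M\}$. The corresponding monomials have degree $\sigma+|d|$. Let
$$P=\operatorname{conv}M_0,\qquad \Delta_i=\operatorname{conv}\{\varepsilon_u:u\in N(i)\}\quad(i\in J).$$
Lemma 4.1 and closure under adding edges give $\operatorname{conv}M_d=P+\sum d_i\Delta_i$. Since $M_d$ is the set of nonnegative integer solutions of the linear conditions (M0), (3) and (4), it contains every lattice point of its convex hull. Hence
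$$M_d=\Big(P+\sum_{i\in J}d_i\Delta_i\Big)\cap\mathbb Z^A.\tag{7}$$

All these polytopes lie in translates of the hyperplane $|\alpha|=0$. Choose a complete toric variety $Y$ of dimension $|A|-1$ whose fan refines their normal fans. The polytopes $P$ and $\Delta_i$ define globally generated line bundles $\mathcal L$ and $\mathcal L_i$ on $Y$.

On a complete toric variety, a globally generated line bundle has no higher cohomology, and the lattice points of its polytope give a basis of its sections [Da, §§6–7]. Put $\mathcal E=\bigoplus_i\mathcal L_i$. By (7),
$$H^0(Y,\mathcal L\otimes\operatorname{Sym}^j\mathcal E)=K[M]_{\sigma+j},\qquad H^{>0}(Y,\mathcal L\otimes\operatorname{Sym}^j\mathcal E)=0 .$$

Let $W$ be the span of the variables $x_{ui}$ for the edges between $A$ and $J$. Sending $x_{ui}$ to the section $t_u$ of $\mathcal L_i$ gives a surjection $W\otimes\mathcal O_Y\to\mathcal E$. It induces the given module structure on $K[M]$. Let $\xi$ be its kernel.

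For every $j\ge0$ there is an exact Koszul complex
$$0\to\textstyle\bigwedge^j\xi\to\bigwedge^jW\otimes\mathcal O_Y\to\bigwedge^{j-1}W\otimes\mathcal E\to\dots\to\operatorname{Sym}^j\mathcal E\to0 .$$
Tensoring with $\mathcal L$ gives a resolution of $\mathcal L\otimes\bigwedge^j\xi$ by sheaves without higher cohomology. Its global sections form the degree $\sigma+j$ part of the Koszul complex of $K[M]$. Therefore
$$\operatorname{Tor}_p^{\operatorname{Sym}W}(K[M],K)_{\sigma+j}\cong H^{j-p}\big(Y,\mathcal L\otimes\textstyle\bigwedge^j\xi\big).$$
This vanishes when $j-p>\dim Y$. Hence $\operatorname{reg}K[M]\le\sigma+|A|-1$. ∎

## 5. The bounds on depth and regularity

**Proposition 5.1.** *Let $G$ be connected with $n\ge2$ vertices.*

1. *If $G$ is non-bipartite, then*
$$\operatorname{depth}K[\operatorname{Crit}(G)]\ge\min\{n,g(G)+1\},\qquad \operatorname{reg}K[\operatorname{Crit}(G)]\le n-g(G)/2 .$$
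2. *If $G$ has no exceptional pair, then $R$ is Cohen–Macaulay and $\operatorname{reg}R\le n/2$.*
3. *If $G$ has an exceptional pair, then $\operatorname{depth}R\ge\ell+1$ and $\operatorname{reg}R\le n-\ell/2$.*

Part 2 is known. It is included because the induction uses it.

*Proof.* We prove the three statements together by induction on $n$.

Let $X=X_{k,D}$ be a stratum other than $Q$ and $\operatorname{Crit}(G)$. Then $k\ge1$. If $D=V$, then $r=1$, so $k=1$ and $X=\operatorname{Crit}(G)$. Thus $\emptyset\neq D\ne V$, and $A\ne\emptyset$ because $G$ is connected.

The induction hypothesis therefore applies to each $G_j$, and to each component of $G[C]$ that has an edge. Put $g_j=g(G_j)$, so that $3\le g_j\le|D_j|$. From (6),
$$\operatorname{depth}K[X]\ge\sum_{j=1}^r\min\{|D_j|,g_j+1\}\ge g_1+\dots+g_r.\tag{8}$$
The hypothesis also gives $\operatorname{reg}K[G[C]]\le|C|$. With Lemma 4.2 we obtain
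$$\begin{aligned}\operatorname{reg}K[X]&\le|C|+\sum_{j=1}^r\Big(|D_j|-\frac{g_j}2\Big)+|A|+|J|-1+\frac{r-k}2\\ &\le n-1-\frac{g_1+\dots+g_k}{2}.\end{aligned}\tag{9}$$
The last step uses $g_j\ge1$ for the $r-k$ indices $j>k$.

*Part 1.* The module $R^{\rm odd}/K[\operatorname{Crit}(G)]$ is filtered by such modules $K[X]$ with $r\ge k\ge1$. Since $g_1\ge g(G)$, it has depth at least $g(G)$ and regularity at most $n-1-g(G)/2$. Apply (1) and (2), noting that $\dim R=n$ and $g(G)\le n$.

*Parts 2 and 3.* The module $R^{\rm ev}/R$ is filtered by such modules $K[X]$ with $r\ge k\ge2$. There is no edge between $G_1$ and $G_2$, so shortest odd cycles in these two graphs form an exceptional pair.

If $G$ has no exceptional pair, there is no such stratum. Then $R=R^{\rm ev}$, and (2) gives part 2.

Otherwise $g_1+g_2\ge\ell$ for every such stratum, so
$$\operatorname{depth}(R^{\rm ev}/R)\ge\ell,\qquad\operatorname{reg}(R^{\rm ev}/R)\le n-1-\ell/2.\tag{10}$$
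Connectedness gives $\dim R=n\ge\ell+1$. Now (1) and (2) give part 3. ∎

This proves the main inequalities of Theorems A and B.

For an arbitrary graph, $K[G]$ is the tensor product of the edge rings of its components. Either all factors are Cohen–Macaulay, or one of them has depth at least $7$. Hence $\operatorname{depth}K[G]\ge\min\{7,\dim K[G]\}$.

**Example 5.2.** Join two disjoint odd cycles of total length $\ell$ by a path of length $p\ge2$. The resulting graph has $n=\ell+p-1$ vertices and $\ell+p$ edges.

Up to scaling, its edges satisfy exactly one linear relation. The coefficients are $\pm1$ on the cycles and $\pm2$ on the path. So its edge ring is a hypersurface of degree $\ell/2+p$, and its regularity is $\ell/2+p-1=n-\ell/2$.

This completes the proof of Theorem B. These graphs also give equality in Theorem C.

## 6. Equality in Theorem A

Put $U=R^{\rm ev}/R$. The cycles in an exceptional pair of total length $\ell$ are chordless, since a chord would give a shorter odd cycle.

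**Sufficiency.** Let $O,O'$ be such a pair, and suppose every other vertex has a neighbour on both cycles. The indicator vector $b=\mathbf 1_O+\mathbf 1_{O'}$ lies in $\Lambda\setminus Q$ and has even coordinate sum. So $t^b$ is nonzero in $U$.

Let $e$ be an edge not on the cycles. Up to symmetry there are two cases.

- Suppose $e=wu$ with $u\in O$ and $w$ outside the cycles. Choose a neighbour $u'\in O'$ of $w$. Then
$$b+e=(\mathbf 1_O+\varepsilon_u)+(\mathbf 1_{O'}-\varepsilon_{u'})+wu'\in Q.$$
- Suppose $e=ww'$ with both ends outside the cycles. Choose neighbours $u\in O$ of $w$ and $u'\in O'$ of $w'$. Then
$$b+e=(\mathbf 1_O-\varepsilon_u)+(\mathbf 1_{O'}-\varepsilon_{u'})+wu+w'u'\in Q.$$

Thus all but $\ell$ of the variables annihilate $t^b$ in $U$. So $U$ has an associated prime of dimension at most $\ell$. Together with (10), this gives $\operatorname{depth}U=\ell$.

Since $H^\ell_{\mathfrak m}(R^{\rm ev})=0$, the nonzero module $H^\ell_{\mathfrak m}(U)$ embeds in $H^{\ell+1}_{\mathfrak m}(R)$. Hence $\operatorname{depth}R=\ell+1$.

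**Necessity.** Suppose $\operatorname{depth}R=\ell+1$. If $n=\ell+1$, the condition follows from connectedness. So let $n\ge\ell+2$. Then $H^\ell_{\mathfrak m}(U)\cong H^{\ell+1}_{\mathfrak m}(R)\neq0$.

Choose $b$ with $H^\ell_{\mathfrak m}(U)_b\ne0$. Then $H^\ell_{\mathfrak m}(K[X])_b\ne0$ for some stratum $X$ with $k\ge2$.

For this stratum, equality holds throughout (8), and the common value is $\ell$. Hence $r=k=2$, $g_1+g_2=\ell$ and $|D_j|=g_j$. So $G_1$ and $G_2$ are odd cycles $O$ and $O'$.

Moreover, $K[G[C]]$ and $K[M]$ have depth zero. This forces $G[C]$ to have no edges and $J$ to be empty, since otherwise an edge variable would be a non-zero-divisor on one of these factors. By (M0), $M=\{0\}$.

Let $F_0=O\cup O'$. By Lemma 2.1(3), $K[X]$ is free of rank one over the polynomial ring $K[F_0]$, with generator of degree $\frac12\sum_{e\in F_0}e$. Therefore
$$b=\sum_{e\in F_0}\big(\tfrac12-c_e\big)e\qquad\text{with integers }c_e\ge1.\tag{11}$$
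In particular, $b$ is supported on the two cycles and has odd sum on each.

Identify each face of the cone $\mathbb R_{\ge0}Q$ with the subgraph formed by the edges it contains. Every induced subgraph gives a face. In particular, $F_0$ is a face of dimension $\ell$.

*Claim. No face $F\supsetneq F_0$ has $O$ and $O'$ in different components.*

The Ishida complex computes $H^\bullet_{\mathfrak m}(U)$ [MS, Theorem 13.24]. Its $i$-th term is $\bigoplus_{\dim F=i}U_F$, where $U_F$ is obtained by inverting the edges of $F$. Its maps are signed localization maps.

The space $(U_F)_b$ is $K$ if $b\in\Lambda+\mathbb ZF$ and $b\notin Q+\mathbb ZF$, and is zero otherwise. By (11), $-b$ lies in the relative interior of $F_0$. So $b\in\Lambda+\mathbb ZF$ exactly when $F\supseteq F_0$. Thus only $F_0$ contributes to the $\ell$-th term in degree $b$.

Suppose a face $F$ as in the claim exists. Passing to a subface containing $F_0$, we may assume $\dim F=\ell+1$. Suppose that $b=q+f$ with $q\in Q$ and $f\in\mathbb ZF$. Then $q$ lies in the linear span of the face $F$, so $q$ is a sum of edges of $F$. Hence $b\in\mathbb ZF$. This is impossible, because $b$ has odd sum on the component of $F$ containing $O$.

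So $(U_{F_0})_b\to(U_F)_b$ is an isomorphism, and $H^\ell_{\mathfrak m}(U)_b=0$. This contradiction proves the claim.

If an outside vertex had neighbours on exactly one of the cycles, the subgraph induced by it and the cycles would contradict the claim.

Let $T$ be the set of outside vertices with no neighbour on either cycle. If $T$ contained an edge, the subgraph induced by that edge and the cycles would contradict the claim. So $T$ is independent.

Consider the linear functional with coefficients $-1$ on $T$, $0$ on the cycles, and $1$ elsewhere. It is nonnegative on all edges. It vanishes exactly on the edges of $F_0$ and the edges meeting $T$. If $T\ne\emptyset$, this face contradicts the claim.

Hence every outside vertex has a neighbour on both cycles. Theorem A is proved. ∎

## 7. The Eisenbud–Goto bound

For $B\subseteq E$, let $\operatorname{Vol}(B)$ be the normalized volume of $\operatorname{conv}B$ in the affine lattice generated by $B$. It equals the degree of the toric ring generated by $B$ [St1, Theorem 4.16].

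**Proposition 7.1.** *Let $G$ be connected with an exceptional pair. Suppose that every edge occurs in some linear relation among the edges. Then $\deg K[G]\ge m-\ell/2$.*

*Proof.* Let $B_0$ consist of the edges of an exceptional pair of total length $\ell$ and of a shortest path between the two cycles. By Example 5.2,
$$|B_0|\ge8,\qquad\operatorname{Vol}(B_0)=|B_0|-\ell/2\ge5.$$
Up to scaling, $B_0$ satisfies a unique linear relation, and this relation involves all its elements.

Let $B_0\subseteq B\subsetneq E$ with $\operatorname{Vol}(B)\ge5$. By hypothesis, $E\setminus B$ is linearly dependent modulo the span of $B$. Choose a minimal subset $Z\subseteq E\setminus B$ that is dependent in this sense. Put $s=|Z|$ and $B'=B\cup Z$. It suffices to prove
$$\operatorname{Vol}(B')\ge\operatorname{Vol}(B)+s,\tag{12}$$
because we can then start from $B_0$ and iterate until we reach $E$.

If $s=1$, the dimension is unchanged and the lattice can only grow. The convex hull grows strictly, because $0/1$ vectors are in convex position. Normalized volumes are integers, so (12) holds.

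Let $s\ge2$. The group $\{\lambda\in\mathbb Z^Z:\sum\lambda_zz\in\mathbb ZB\}$ has rank one. Let $\lambda$ be a generator. All its entries are nonzero, by the minimality of $Z$. Choose its sign so that
$$a:=\sum_{\lambda_z>0}\lambda_z\ \ge\ \sum_{\lambda_z<0}|\lambda_z|.$$
Then $s\le2a$.

*Case $a\ge2$.* For $z\in Z$, the set $Z\setminus\{z\}$ is independent modulo the span of $B$. So $\operatorname{Vol}(B'\setminus\{z\})=\operatorname{Vol}(B)$. The lattice generated by $B'\setminus\{z\}$ has index $|\lambda_z|$ in $\mathbb ZB'$. Measured in the lattice of $B'$, the polytope $P_z=\operatorname{conv}(B'\setminus\{z\})$ therefore has normalized volume $|\lambda_z|\operatorname{Vol}(B)$.

The polytopes $P_z$ with $\lambda_z>0$ have disjoint interiors. Indeed, a common interior point of $P_z$ and $P_{z'}$ would be a strictly positive combination of each of the two generating sets. Subtracting would give a relation modulo the span of $B$ with opposite signs at $z$ and $z'$. But every such relation is a real multiple of $\lambda$.

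Hence $\operatorname{Vol}(B')\ge a\operatorname{Vol}(B)$, and
$$\operatorname{Vol}(B')-\operatorname{Vol}(B)\ge5(a-1)\ge2a\ge s.$$

*Case $a=1$.* Now $Z=\{z,z'\}$ and $q=z-z'$ is a nonzero element of $\mathbb ZB$. Let $P=\operatorname{conv}B$, let $\pi$ be the projection along $q$, and let $c\ge1$ be the lattice length of $q$ in $\mathbb ZB$.

The points $z$ and $z'$ lie at lattice height one over $P$. The slice of $\operatorname{conv}B'$ at height $\tau\in[0,1]$ is a translate of $(1-\tau)P+\tau[0,q]$. With $d=\dim P$, its volume is
$$(1-\tau)^d\operatorname{vol}(P)+c\,\tau(1-\tau)^{d-1}\operatorname{vol}(\pi P),$$
where the lattice of $B$ and its projection have covolume one. Integrating over $\tau$ and multiplying by $(d+1)!$ gives
$$\operatorname{Vol}(B')=\operatorname{Vol}(B)+c\operatorname{Vol}(\pi B).$$

It remains to show that $\operatorname{Vol}(\pi B)\ge2$. Otherwise $\pi P$ is a unimodular simplex, so the distinct points of $\pi B$ are affinely independent. Since $|q|=0$, they lie on a hyperplane not through the origin. They are therefore linearly independent.

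The set $\pi B_0$ has rank at least $|B_0|-2$, so it has at least $|B_0|-2$ distinct points. Since $|B_0|\ge8$, some element of $B_0$ shares its image with no other element of $B_0$. The relation on $B_0$ then projects to a nontrivial relation among distinct points of $\pi B$. This contradiction proves (12). ∎

**Proof of Theorem C.** We use induction on $m$, ignoring isolated vertices. The case $m=0$ is trivial.

If an edge $e$ occurs in no linear relation, then $K[G]$ is a polynomial ring over $K[G-e]$. The two rings have the same regularity, degree and codimension. So assume that every edge occurs in a relation.

Suppose $G$ is a disjoint union of two graphs, each with an edge. Their edge rings are not polynomial rings, so their degrees $d_1,d_2$ are at least $2$. Regularity and codimension are additive, and $\deg K[G]=d_1d_2\ge d_1+d_2$. The induction hypothesis gives the result. So assume that $G$ is connected.

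If $G$ has no exceptional pair, then $K[G]$ is Cohen–Macaulay. Its $h$-vector has positive entries $h_0,\dots,h_s$, where $s=\operatorname{reg}K[G]$. Also $h_1=\operatorname{codim}K[G]$, with $h_1=0$ if $s=0$. Hence $\deg K[G]=\sum h_i\ge\operatorname{codim}K[G]+s$.

If $G$ has an exceptional pair, then $\operatorname{codim}K[G]=m-n$. Theorem B and Proposition 7.1 give
$$\operatorname{reg}K[G]\le n-\frac\ell2=\Big(m-\frac\ell2\Big)-(m-n)\le\deg K[G]-\operatorname{codim}K[G].\qquad∎$$

## References

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[CH] G. Caviglia, K. Hilmer, Bounds for regularity of toric varieties in terms of multiplicity, arXiv:2610.03368.

[Da] V. I. Danilov, The geometry of toric varieties, *Russian Math. Surveys* 33 (1978).

[DM] L. A. Dupont García, J. Martínez-Bernal, Regularity formula for powers of edge ideals, arXiv:2612.04152.

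[EG] D. Eisenbud, S. Goto, Linear free resolutions and minimal multiplicity, *J. Algebra* 88 (1984).

[GGG] I. García-Marco, P. Gimenez, M. González-Sánchez, Castelnuovo–Mumford regularity of toric varieties with at most one singular point, arXiv:2603.18162.

[GLP] L. Gruson, R. Lazarsfeld, C. Peskine, On a theorem of Castelnuovo, and the equations defining space curves, *Invent. Math.* 72 (1983).

[HH1] J. Herzog, T. Hibi, Castelnuovo–Mumford regularity of simplicial semigroup rings with isolated singularity, *Proc. Amer. Math. Soc.* 131 (2003).

[HH2] J. Herzog, T. Hibi, The regularity of edge rings and matching numbers, arXiv:1911.09868.

[HHKO] T. Hibi, A. Higashitani, K. Kimura, A. B. O'Keefe, Depth of edge rings arising from finite graphs, *Proc. Amer. Math. Soc.* 139 (2011), 3807–3813.

[HKO] H. T. Hà, S. Kara, A. O'Keefe, Algebraic properties of toric rings of graphs, arXiv:1703.08270.

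[Ka] L. Katthän, Non-normal affine monoids, arXiv:1209.6258; see also *Algebraic theory of affine monoids*, dissertation, Marburg, 2013.

[LP] L. Lovász, M. D. Plummer, *Matching Theory*, North-Holland, 1986.

[LSW] S. Linusson, J. Shareshian, V. Welker, Complexes of graphs with bounded matching size, *J. Algebraic Combin.* 27 (2008).

[LT] H. M. Lam, N. V. Trung, Associated primes of powers of edge ideals and ear decompositions of graphs, *Trans. Amer. Math. Soc.* 372 (2019).

[MMV] J. Martínez-Bernal, S. Morey, R. H. Villarreal, Associated primes of powers of edge ideals, *Collect. Math.* 63 (2012).

[MP] J. McCullough, I. Peeva, Counterexamples to the Eisenbud–Goto regularity conjecture, *J. Amer. Math. Soc.* 31 (2018).

[MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[Ni] M. J. Nitsche, Castelnuovo–Mumford regularity of seminormal simplicial affine semigroup rings, *J. Algebra* 368 (2012).

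[OH] H. Ohsugi, T. Hibi, Normal polytopes arising from finite graphs, *J. Algebra* 207 (1998).

[PS] I. Peeva, B. Sturmfels, Syzygies of codimension 2 lattice ideals, *Math. Z.* 229 (1998).

[St1] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.

[St2] B. Sturmfels, Equations defining toric varieties, arXiv:alg-geom/9610018.

[SVV] A. Simis, W. V. Vasconcelos, R. H. Villarreal, The integral closure of subrings associated to graphs, *J. Algebra* 199 (1998).

[TT] C. Tatakis, A. Thoma, On complete intersection toric ideals of graphs, arXiv:1110.1059.

[We] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.
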